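\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{externaltheorem}{Theorem}
\renewcommand{\theexternaltheorem}{\Alph{externaltheorem}}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\lk}{lk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}

\title[Optimal distortion thresholds]{Optimal distortion thresholds for the
stability of complements and of knot types in three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

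\begin{document}

\begin{abstract}
Blatt, Gilsbach, Reiter, and von der Mosel proved that Hausdorff-close subsets
of $\R^n$ with local Gromov distortion below a constant $g_n$ have complements
with isomorphic fundamental groups. We replace $g_3\approx1.209$ by $\pi/2$,
which is optimal, and show that the complements are even diffeomorphic. For
$n\ge4$ the same conclusion holds beyond $g_n$, but the optimal threshold is
smaller than $\pi/2$.

For knots, local distortion at most $7.2$ implies tameness, which answers a
question of the same authors. It also implies stability of the ambient isotopy
type at scales below the diameter. As a consequence, the optimal threshold for
the stability of knot types is exactly the infimal distortion of nontrivial
knots.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Sets that are close in the Hausdorff distance $\dist_H$ can have very different
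complements, since handles and knots can be inserted at any scale. A bound on
Gromov's distortion limits such insertions. For a nonempty closed set
$M\subset\R^n$ let $d_M(x,y)\in[0,\infty]$ be the length of a shortest path in
$M$ from $x$ to $y$. The \emph{local distortion at scale $r>0$} and the
\emph{distortion} of $M$ are
\[
\delta(M,r):=\sup\Big\{\frac{d_M(x,y)}{|x-y|}:x,y\in M,\ 0<|x-y|\le2r\Big\},
\qquad \delta(M):=\sup_{r>0}\delta(M,r).
\]
A loop in $\R^n\setminus M$ is \emph{peripheral} if it is freely homotopic in
$\R^n\setminus M$ to loops arbitrarily close to $M$. The classes of such loops
form the set $P_M$. Put
\[
g_n:=\sqrt{\tfrac{2n-2}{n}}\arcsin\sqrt{\tfrac{n}{2n-2}},\qquad
\text{so that}\quad g_3=\tfrac{2\pi}{3\sqrt3}\approx1.209 .
\]

\begin{externaltheorem}[Blatt, Gilsbach, Reiter, von der Mosel \cite{BGRM}]
\label{thm:A}
Let $n\ge3$, and let $M_1,M_2\subset\R^n$ be nonempty, closed and
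path-connected, with path-connected complements. If $\delta(M_i,r)<g_n$ for
$i=1,2$ and $\dist_H(M_1,M_2)<r/4$, then some isomorphism
$\pi_1(\R^n\setminus M_1)\to\pi_1(\R^n\setminus M_2)$ carries $P_{M_1}$ onto
$P_{M_2}$.
\end{externaltheorem}

It is deduced in \cite{BGRM} that two \emph{tame} knots satisfying these
hypotheses have the same type up to reflection. Whether the distortion bound
itself forces tameness is left open there. We determine the optimal threshold in
$\R^3$, both for arbitrary closed sets and for knots.

\subsection{Diffeomorphic complements via localized distortion}
A \emph{cell} is an open subset of $\R^n$ diffeomorphic to $\R^n$. Let $E(M)$ be
the union of those components of $\R^n\setminus M$ that are not cells.

\begin{theorem}[Diffeomorphic complements]\label{thm:main}
Set $G_3:=\pi/2$. There are constants $G_n>g_n$, $n\ge4$, such that the
following holds for every $n\ge3$. Let $M_1,M_2\subset\R^n$ be nonempty closed
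sets with
\[
\delta(M_i,r)<G_n\quad(i=1,2),\qquad \dist_H(M_1,M_2)\le\tfrac8{27}\,r .
\]
Then there is an orientation preserving diffeomorphism $h:E(M_1)\to E(M_2)$ such
that $h$ and $h^{-1}$ map peripheral loops to peripheral loops. In particular,
if both complements are nonempty and connected, then they are diffeomorphic by a
map that carries $P_{M_1}$ onto $P_{M_2}$.

If $n\ge4$, or if both local distortions are at most $g_3$, then
$\dist_H(M_1,M_2)<r/2$ suffices.
\end{theorem}

The sets need not be compact or connected. Cells have to be discarded: Gromov
observed that the boundary of a tall solid cone in $\R^3$ has distortion less
than $\pi/2$ (see \cite[Theorem~1]{BSZ}), and a small copy of this surface is
close to the solid cone.

\begin{proposition}[Sharpness]\label{prop:sharp}
For each $n\ge3$ there is a number $D_n$, with $D_3=\pi/2$ and $D_n<\pi/2$ for
$n\ge4$, such that there are arbitrarily Hausdorff-close closed sets
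$M_1,M_2\subset\R^n$ with $\delta(M_i)\le D_n$ whose complements are connected
and have non-isomorphic fundamental groups.
\end{proposition}

Thus $\pi/2$ is optimal in $\R^3$, even for the weaker conclusion of
Theorem~\ref{thm:A}. For $n\ge4$ the optimal threshold lies strictly between
$g_n$ and $\pi/2$. We do not determine it, and our $G_n$ comes from a
compactness argument.

\subsection{Stability of knot types}
By a \emph{knot} we mean any simple closed curve in $\R^3$. For knots the
threshold can be raised much further.

\begin{theorem}[Tameness and isotopy stability]\label{thm:knots}\mbox{}
\begin{enumerate}
\item[\rm(i)] Every knot $K$ with $\delta(K,r)\le7.2$ for some $r>0$ is tame.
\item[\rm(ii)] Two knots with $\delta(K_i,r)\le7.2$, $\diam K_i\ge2r$, and
$\dist_H(K_1,K_2)<r/1250$ are ambient isotopic.
\end{enumerate}
\end{theorem}

There are wild knots of distortion less than $10.7$ \cite{DS}. Let $\delta_*$ be
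the infimum of the distortions of all nontrivial tame knots. Denne and Sullivan
\cite{DS} proved $\delta_*\ge5\pi/3$, and a trefoil computed by Mullikin
\cite{Mu} gives $\delta_*<7.16$; see \cite{DS}. The point of the constant $7.2$
is that it exceeds this upper bound.

\begin{corollary}[Optimal threshold for knots]\label{cor:knots}
Two knots with $\delta(K_i,r)<\delta_*$ and $\dist_H(K_1,K_2)<r/2500$ are tame
and ambient isotopic. This fails if $\delta_*$ is replaced by any larger number,
whatever positive constant replaces $1/2500$.
\end{corollary}

We do not claim that the constants in the Hausdorff conditions are optimal.

\subsection{Strategy and outline of the paper}
The proof in \cite{BGRM} uses a vector field that increases the distance to $M$
everywhere near $M$. We allow critical points and show that they do no harm.
Section~\ref{sec:sets} contains the geometric input, above all a homological
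version of Gromov's loop-shortening argument \cite[Chapter~1]{Gr}. In
Section~\ref{sec:smooth} we smooth the distance function. In $\R^3$ its critical
points near $M$ are maxima and saddles, and each saddle cuts off a bounded
region. Section~\ref{sec:diffeo} compares two sets by interleaving superlevel
sets, as Chazal and Lieutier \cite{CL} did for homotopy types in the absence of
critical points. A back-and-forth construction in the spirit of \cite{Kw} then
gives the diffeomorphism.

Section~\ref{sec:secants} adapts the essential secants of Kuperberg \cite{Ku}
and of Denne, Diao, and Sullivan \cite{DDS,DS} to local questions about possibly
wild curves. Studying an extremal essential secant is the idea of \cite{DS}.
Spiral estimates like ours were used in the first version of that paper and in
\cite{BS}. The outcome is that loops near the knot can be pushed arbitrarily
close to it, a property related to the end $1$-movability of Brin and Thickstun
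\cite{BT}. From it we derive Theorem~\ref{thm:knots} in Section~\ref{sec:knots}.

\section{Sets with local distortion below a half circle}\label{sec:sets}

For a nonempty closed set $M$ write
\[
d:=\dist(\cdot,M),\qquad U_t:=\{d<t\},\qquad \Omega_t:=\{d>t\}.
\]
The open $t$-neighborhood of a set $X$ is $B_t(X)$. We often use two elementary
facts. Radial projection from $\R^n\setminus B_\rho(y)$ to the unit sphere about
$y$ divides lengths by at least $\rho$. A closed curve of length less than
$2\pi$ on the unit sphere lies in an open hemisphere \cite{Ho}.

\begin{lemma}[Short curves]\label{lem:short}\mbox{}
\begin{enumerate}
\item[\rm(i)] If $c$ is a closed curve of length $<2\pi\rho$, or a path of
length $<\pi\rho$, then $\conv c\subset B_\rho(c)$.
\item[\rm(ii)] A closed curve of length $L$ is bisected by two points at
distance at most $L/\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
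Part (i) follows from the two facts above; traverse a path twice to close it
up. For (ii), which is due to Gromov, parametrize by arclength. The path
$c(u+L/2)-c(u)$, $0\le u\le L/2$, has length at most $L$ and joins two opposite
vectors. So its distance from $0$ is at most $L/\pi$.
\end{proof}

The function $g(\alpha):=\frac{\alpha/2}{\sin(\alpha/2)}$ increases strictly on
$[0,\pi]$, with $g(\pi)=\pi/2$ and $g(\arccos\frac{-1}{n-1})=g_n$. Suppose that
$0<d(x)\le r$ and that two points of $M$ nearest to $x$ subtend the angle
$\alpha$ at $x$. Radial projection gives, as in \cite{Gr,BGRM},
\begin{equation}\label{eq:angle}
g(\alpha)\le\delta(M,r).
\end{equation}
We also note that if $\delta(M_j,r)\le D_j\to D$ and $M_j\to M_\infty$ locally
in the Hausdorff sense, then $\delta(M_\infty,r')\le D$ for all $r'<r$, by the
Arzel\`a--Ascoli theorem.

Set $k:=2$ if $n=3$, and $k:=n$ if $n\ge4$.

\begin{lemma}[Nearest points]\label{lem:nearest}
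With $G_3=\pi/2$ and suitable $G_n\in(g_n,\pi/2)$ for $n\ge4$, the following
holds. If $\delta(M,r)<G_n$ and $0<d(x)\le r$, then $x$ is not a convex
combination of $k$ of its nearest points in $M$.
\end{lemma}

\begin{proof}
For $n=3$ this is \eqref{eq:angle}. Let $n\ge4$ and suppose that no such $G_n$
exists. Normalize a sequence of counterexamples to $x=0$, $d(x)=1$, and pass to
a limit. We obtain a closed set $M$ missing $B_1(0)$, with $\delta(M,r')\le g_n$
for $r'<1$, and unit vectors $p_1,\dots,p_n\in M$ with a vanishing convex
combination $\sum\lambda_ip_i$. By \eqref{eq:angle},
$\langle p_i,p_j\rangle\ge-\frac1{n-1}$. Hence
\[
0=\sum_j\lambda_j\langle p_i,p_j\rangle\ge\lambda_i-\frac{1-\lambda_i}{n-1}.
\]
This forces $\lambda_i=1/n$ and $\langle p_i,p_j\rangle=-\frac1{n-1}$ for all
$i\ne j$. A shortest path in $M$ from $p_1$ to $p_2$ has length at most
$g_n|p_1-p_2|$, which is the spherical distance of these points. So it is the
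great circle arc, and $z:=(p_1+p_2)/|p_1+p_2|$ lies in $M$. But
$-1<\langle z,p_3\rangle<-\frac1{n-1}$. Thus $|z-p_3|<2$ and
$d_M(z,p_3)>g_n|z-p_3|$, a contradiction.
\end{proof}

From here through Section~\ref{sec:diffeo} we assume
\begin{equation}\label{eq:standing}
\delta(M,r)\le D,\qquad g_n\le D<G_n .
\end{equation}
We set $\kappa:=D/g_3$ if $n=3$, $\kappa:=1$ if $n\ge4$, and
\[
\theta:=\frac12+\frac D\pi<1,\qquad R:=r+\frac{2\pi r}{1-\theta}.
\]

\begin{lemma}[Peripheral loops]\label{lem:peripheral}
Every loop in $U_r\setminus M$ is peripheral.
\end{lemma}

\begin{proof}
Let $t<r$ be the maximum of $d$ on the loop, and define $\alpha<\pi$ by
$g(\alpha)=D$. Subdivide the loop by points $z_j$ with nearest points
$p_j\in M$, and put $z_j':=(z_j+p_j)/2$. For a fine subdivision the ball
$B_{d(z_j)}(z_j)$ contains $z_j'$, $z_{j+1}'$, and the arc from $z_j$ to
$z_{j+1}$. So the loop is homotopic off $M$ to the polygon with vertices $z_j'$.

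We have $d(z_j')\le t/2$. By \eqref{eq:angle} and compactness, the edges have
length at most $t\sin\frac\alpha2+o(1)$ as the mesh tends to zero. Hence
$d\le\frac t2(1+\sin\frac\alpha2)+o(1)$ on the polygon. Now iterate.
\end{proof}

\begin{proposition}[Discs near $M$ can be closed up]\label{prop:disc}
Let $n=3$ and $0<\rho'\le\rho\le r/\kappa$. Let $\Delta\subset U_\rho$ be a
closed flat disc with $\partial\Delta\subset U_{\rho'}$, and put
$Y:=U_{\rho'}\cap B_R(\Delta)$. Then $[\Delta]=0$ in $H_2(U_{\kappa\rho},Y)$.
\end{proposition}

\begin{proof}
For a closed curve $c$ in $M\cap Y$ of length $<2\pi\kappa\rho$, let
$[c]\in H_2(U_{\kappa\rho},Y)$ be the class of any $2$-chain in $\conv c$ with
boundary $c$. This is well defined by Lemma~\ref{lem:short}(i).

\emph{Step 1. $[\Delta]$ is a sum of such classes.}
Triangulate $\Delta$, and choose a nearest point $p_v\in M$ for each vertex $v$.
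If the triangulation is fine, then $|y-p_v|<\rho$ whenever $y$ and $v$ lie in a
common simplex, and $|y-p_v|<\rho'$ if this simplex lies in $\partial\Delta$.
For $y$ with barycentric coordinates $\lambda_v$ put
$\phi_1(y):=\sum\lambda_vp_v$. Since
\[
\sum\lambda_v|p_v-\phi_1(y)|^2\le\sum\lambda_v|p_v-y|^2,
\]
the segment from $y$ to $\phi_1(y)$ lies in one of the balls $B_\rho(p_v)$. For
$y\in\partial\Delta$ it lies in one of the balls $B_{\rho'}(p_v)$. Thus $\phi_1$
represents $[\Delta]$.

For each edge $vw$ choose a shortest path $c_{vw}$ in $M$ from $p_v$ to $p_w$. A
triangle in an open ball of radius $\rho$ has perimeter less than
$3\sqrt3\rho$. So each triangle $\tau$ of the triangulation yields a closed
curve $c_\tau$ of length less than $3\sqrt3D\rho=2\pi\kappa\rho$. Let $\phi_2$
map each edge $vw$ to $c_{vw}$ and each triangle $\tau$ into $\conv c_\tau$. The
linear homotopy from $\phi_1$ to $\phi_2$ stays in $U_{\kappa\rho}$. On a
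boundary edge it stays in $\conv c_{vw}$, which lies in $Y$ because $c_{vw}$ has
length less than $2D\rho'<\pi\rho'$. Hence $[\Delta]=\sum_\tau[c_\tau]$.

\emph{Step 2. Each $[c_\tau]$ vanishes.}
Let $c\subset M$ be a closed curve of length $L<2\pi\kappa\rho\le2\pi r$. Join
the two points of Lemma~\ref{lem:short}(ii) by a path in $M$ of length at most
$DL/\pi$. This splits $c$ into two closed curves $c',c''$ of length at most
$\theta L$. Apply this repeatedly, starting from $c_\tau$. All curves obtained
stay within distance $r+\sum_{j\ge0}\theta^j\pi r<R$ of $\Delta$, so their
classes are defined. Coning from an endpoint of the new path shows that
$[c]=[c']+[c'']$. After finitely many generations all curves are shorter than
$2\pi\rho'$. Their convex hulls then lie in $Y$, so their classes vanish.
\end{proof}

\section{Morse theory for a smoothed distance function}\label{sec:smooth}

We use the familiar soft minimum. It is important that the radius $\sigma$ in
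the next lemma does not depend on the accuracy $\eta$.

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $0<s_0<T<r$. For all sufficiently small $\sigma>0$ and all $\eta>0$ there is
$f\in C^\infty(\R^n)$ with the following properties.
\begin{enumerate}
\item[\rm(a)] $f>\min\{d,r\}^2-\eta$ on $\R^n$, and $f<d^2+\eta$ on
$\{d\le r\}$.
\item[\rm(b)] If $s_0\le d(x)\le T$ and $|\nabla f(x)|\le\sigma$, then there is
a $k$-dimensional subspace $\Pi$ with
\[
f(x+w)\le f(x)+\langle\nabla f(x),w\rangle-2|w|^2
\qquad\text{for } w\in\Pi,\ |w|\le\sigma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $q\ge2$ let $P_q$ be a maximal $\frac1q$-separated subset of $M$, and put
\[
f_q(x):=-\frac1q\log\sum_{p\in P_q}e^{-q|x-p|^2}.
\]
The sum is at least $e^{-q(d(x)+1/q)^2}$. By separation, for $\xi\ge0$,
\[
\sum_{|x-p|\ge d(x)+\xi}(1+|x-p|)\,e^{-q|x-p|^2}
\le C_n\,q^n e^{-(q-1)(d(x)+\xi)^2}.
\]
With $\xi=0$ these bounds give (a) for large $q$.

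Let $\mu_{q,x}$ be the probability measure on $P_q$ with weights proportional to
$e^{-q|x-p|^2}$, and let $\bar p$ be its mean. For $\xi>0$ the same bounds show
that the mass and the first moment about $x$ of $\mu_{q,x}$ outside
$B_{d(x)+\xi}(x)$ tend to zero as $q\to\infty$, uniformly on $\{d\le r\}$. A
direct computation gives $\nabla f_q(x)=2(x-\bar p)$ and
\begin{equation}\label{eq:expansion}
f_q(x+w)=f_q(x)+\langle\nabla f_q(x),w\rangle+|w|^2
-\frac1q\log\int e^{2q\langle w,p-\bar p\rangle}\,d\mu_{q,x}(p).
\end{equation}

We claim that there is $b\in(0,1)$ with the following property. If $q\ge1/b$,
$s_0\le d(x)\le T$, and $|\nabla f_q(x)|\le b$, then some $k$-dimensional
subspace $\Pi$ satisfies
\begin{equation}\label{eq:moment}
\int\langle v,p-\bar p\rangle_+\,d\mu_{q,x}(p)\ge b
\qquad\text{for all unit vectors } v\in\Pi .
\end{equation}
Otherwise take counterexamples $(q_j,x_j)$ for $b=1/j$, and translate $x_j$ to
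$0$. Along a subsequence the translates of $M$ converge to a set $M_\infty$ with
$s_0\le\dist(0,M_\infty)\le T$. The measures converge, together with their first
moments, to a probability measure $\mu$ of mean zero on the points of $M_\infty$
nearest to $0$. By Lemma~\ref{lem:nearest} and Carath\'eodory's theorem, the
span of the support of $\mu$ contains a $k$-dimensional subspace $\Pi$. The
integral $\int\langle v,p\rangle_+\,d\mu$ has a positive minimum over unit
vectors $v\in\Pi$, and the integrals in \eqref{eq:moment} converge to it
uniformly in $v$. This contradiction proves the claim.

For $v$ as in \eqref{eq:moment} let
$\Lambda(t):=\log\int e^{t\langle v,p-\bar p\rangle}d\mu_{q,x}$. From
$e^y\ge1+y+\frac12y_+^2$ we get
$\Lambda(t)\ge\log(1+b^2t^2/2)\ge b^2t^2/4$ on $[0,1]$. By convexity,
$\Lambda(t)\ge b^2t/4$ for $t\ge1$. Hence
\[
\tfrac1q\Lambda(2q|w|)\ge\min\{b^2q|w|^2,\ b^2|w|/2\}\ge3|w|^2
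\qquad\text{if } q\ge3/b^2,\ |w|\le b^2/6 .
\]
By \eqref{eq:expansion}, property (b) holds for all $\sigma\le b^2/6$ and all
large $q$.
\end{proof}

Let $0<s_0<T<r/\kappa$. Take $f$ from Lemma~\ref{lem:smooth}, with
\begin{equation}\label{eq:parameters}
\sigma<\min\{1,s_0\},\qquad T+2\sigma<r/\kappa,\qquad (R+3)\eta<\sigma^2/3 .
\end{equation}
Call $F\in C^\infty(\R^n)$ \emph{admissible} if $\sup|\nabla(F-f)|<\eta$ and
$\sup\|\nabla^2(F-f)\|<\eta$.

\begin{lemma}[Saddles separate]\label{lem:saddle}
Let $x$ be a nondegenerate critical point of an admissible function $F$, with
$s_0\le d(x)\le T$, which is not a local maximum. Then $n=3$ and $x$ has index
$2$. The two local branches at $x$ of the set $\{F\ge F(x)\}\setminus\{x\}$ lie
in different components of that set. At least one of these two components is
bounded and contained in $U_{\kappa(d(x)+2\sigma)}$.
\end{lemma}

\begin{proof}
We have $|\nabla f(x)|<\eta<\sigma$. So Lemma~\ref{lem:smooth}(b) provides a
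flat $k$-dimensional disc $\Delta$ with center $x$ and radius $\sigma$ such that
\begin{equation}\label{eq:descent}
F(y)\le F(x)-|y-x|^2\qquad\text{for } y\in\Delta .
\end{equation}
The index is therefore at least $k$, which leaves only $n=3$ and index $2$.

For $y\in B_R(\Delta)$ with $d(y)\le r$, the differences $F(y)-F(x)$ and
$d(y)^2-d(x)^2$ agree up to an error less than $(R+3)\eta<\sigma^2/3$. Put
\[
\rho:=d(x)+2\sigma,\qquad \rho':=\big(d(x)^2-\tfrac23\sigma^2\big)^{1/2}.
\]
Then $\Delta\subset U_\rho$, $\partial\Delta\subset U_{\rho'}$, and $F<F(x)$ on
$Y=U_{\rho'}\cap B_R(\Delta)$. By Proposition~\ref{prop:disc} there is a
$2$-chain $z$ in $Y$ such that $\Delta+z$ bounds a $3$-chain in
$U_{\kappa\rho}$.

By \eqref{eq:descent}, the cycle $\Delta+z$ misses
$\{F\ge F(x)\}\setminus\{x\}$. So its winding number is constant on each
component of this set. The two branches at $x$ lie on opposite sides of
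$\Delta$, and $z$ misses $x$. Hence their winding numbers differ by one. On at
least one of the two components the winding number is nonzero, and that
component lies in the compact support of the $3$-chain.
\end{proof}

\begin{corollary}[Shallow components are balls]\label{cor:ball}
Let $a$ be a regular value of an admissible function $F$. If $Q$ is a compact
component of $\{F\ge a\}$ on which $s_0\le d\le T$, then $Q$ is diffeomorphic to
a closed ball.
\end{corollary}

\begin{proof}
Perturb $F$ slightly in the interior of $Q$, so that $F|_Q$ is a Morse function
with distinct critical values. Lower the level from $\max_QF$ to $a$. By
Lemma~\ref{lem:saddle}, each critical point either creates a ball or joins two
different components by a $1$-handle. So all components are balls at every
stage.
\end{proof}

\section{Diffeomorphisms of complements}\label{sec:diffeo}

\begin{definition}
Let $V\subset W\subset\R^n$ be open. We say that $V$ \emph{fills} $W$ if for all
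compact sets $X\subset V$ and $X'\subset W$ there is a compactly supported
smooth isotopy of $W$, starting at the identity, that fixes $X$ pointwise and
moves $X'$ into $V$.
\end{definition}

This relation is transitive. If $V$ fills $W$, then the inclusion is a homotopy
equivalence, and each component of $V$ fills the corresponding component of $W$.

By the Brown--Stallings theorem \cite{Mi}, a nonempty open set is a cell if each
of its compact subsets lies in a cell contained in it. Consequently, if $V$
fills $W$, then
\begin{equation}\label{eq:cell}
V\text{ and }W\text{ are cells as soon as some }V'\text{ with }
V\subset V'\subset W\text{ is a cell.}
\end{equation}
Indeed, every compact subset of $W$ can be moved into $V'$, so $W$ is a cell. A
compact set $X\subset V$ then lies inside a smooth closed ball in $W$, and this
ball can be moved into $V$ while $X$ stays fixed.

Let $E_t$ be the union of those components of $\Omega_t$ that are not cells.
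Thus $E_0=E(M)$.

\begin{proposition}[Structure of the complement near $M$]\label{prop:fill}
If $0\le s<t<r/\kappa^2$, then $E_t$ is contained in $E_s$ and fills it.
\end{proposition}

\begin{proof}
Choose $T$ with $\kappa t<T<r/\kappa$, and put $Z:=\{d\ge T\}$. For an open set
$W$ let $W^Z$ be the union of its components that meet $Z$. In view of
\eqref{eq:cell}, it suffices to prove the following two claims.

\emph{Claim 1. For any $s\ge0$, a component $V$ of $\Omega_s$ that misses $Z$ is
a cell.}
Let $X\subset V$ be nonempty, compact and connected, and choose
$s<s_0<s_1<\min_Xd$. Take $f$ as in \eqref{eq:parameters}, with $\eta$ so small
that $f>s_1^2$ on $X$ and $\{f\ge s_1^2\}\subset\Omega_{s_0}$. For small
$\lambda>0$ the function $F:=f-\lambda\sqrt{1+|x|^2}$ is admissible and has a
regular value $a\in(s_1^2,\min_XF)$. The component $Q$ of $\{F\ge a\}$
containing $X$ lies in $V$. There $f$ is bounded, so $Q$ is compact. By
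Corollary~\ref{cor:ball} it is a ball. Hence $V$ is a cell.

\emph{Claim 2. $\Omega_t^Z$ fills $\Omega_s^Z$.}
Let $X\subset\Omega_t^Z$ and $X'\subset\Omega_s^Z$ be compact. Enlarge each of
them so that all its points are connected to $Z$ within it. Choose
\[
s<s_0<s_1<\min\{t,\min_{X'}d\},\qquad t<t_1<\min\{T/\kappa,\min_Xd\}.
\]
Take $f$ as in \eqref{eq:parameters}, with $\kappa(t_1+3\sigma)<T$, and a
regular value $a$ of $f$ with $|a-t_1^2|<\eta$. Put $\tau_1:=a-s_1^2$. Let
$\chi:\R^n\to[0,1]$ be smooth, compactly supported, equal to $1$ on $X'$, and so
slowly varying that $F_\tau:=f+\tau\chi$ is admissible for $0\le\tau\le\tau_1$.
Consider the increasing family $W_\tau:=\{F_\tau\ge a\}$. If $\eta$ was chosen
small enough, then
\[
X\cup Z\subset\Int W_0\subset\Omega_t,\qquad X'\subset\Int W_{\tau_1},\qquad
W_{\tau_1}\subset\Omega_{s_0},\qquad \{F_\tau=a\}\subset U_{t_1+\sigma}.
\]
It remains to show that $(\Int W_0)^Z$ fills $(\Int W_{\tau_1})^Z$.

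Call $(x,\tau)$ singular if $F_\tau(x)=a$ and $\nabla F_\tau(x)=0$. Where $\chi$
vanishes, so does $\nabla\chi$, and $a$ is a regular value of $f$. So the
singular pairs form a compact subset of $\{\chi>0\}\times[0,\tau_1]$. On
$\{\chi>0\}$ the sets $W_\tau$ are the sublevel sets of $(a-f)/\chi$, and
singular pairs correspond to critical points of this function. Add to all
$F_\tau$ one arbitrarily $C^2$-small function with compact support in
$\{\chi>0\}$. In this way we may assume that there are finitely many singular
pairs, all nondegenerate, with distinct values $\tau\in(0,\tau_1)$.

The family $W_\tau$ is constant outside a compact set. By Morse theory it
therefore grows by a compactly supported isotopy between singular values, and it
acquires one handle at each singular value. By Lemma~\ref{lem:saddle} there are
two possibilities for this handle. It may be a new ball, which misses $Z$.
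Otherwise it is a $1$-handle joining two different components, one of which is
compact and lies in $U_{\kappa(t_1+3\sigma)}\subset U_T$. That component misses
$Z$, and it is a ball by Corollary~\ref{cor:ball}.

Hence the components that meet $Z$ change only by isotopy and by boundary
connected sum with a closed ball. In both operations the old interior fills the
new one. Transitivity proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D:=\max\{g_n,\delta(M_1,r),\delta(M_2,r)\}$ and $\e:=\dist_H(M_1,M_2)$. We
may assume $\e>0$. For $n=3$ we have $\kappa^2<(\pi/(2g_3))^2=27/16$. So in all
cases of the theorem, $2\e<r/\kappa^2$. Put $d_i:=\dist(\cdot,M_i)$, and let
$A_i\subset B_i\subset C_i$ be the sets $E_{2\e}\subset E_\e\subset E_0$ for
$M_i$. Each of them fills the next.

\emph{Step 1. Interleaving.}
A component of $A_1$ lies in a component of $\{d_2>\e\}$, which in turn lies in
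a component of $C_1$. By \eqref{eq:cell} the middle one is not a cell. Thus
$A_1\subset B_2$. Each component of $B_1$ lies in $\{d_2>0\}$ and meets
$A_1\subset C_2$, so $B_1\subset C_2$. By symmetry,
\[
A_1\cup A_2\subset B_1\cap B_2,\qquad B_1\cup B_2\subset C_1\cap C_2 .
\]

\emph{Step 2. Construction of $h$.}
Let $\mathcal G_i$ be the group of time-one maps of compactly supported smooth
isotopies of $C_i$. Consider triples $(\phi_1,\phi_2,X)$ with
$\phi_i\in\mathcal G_i$ and $X\subset B_1\cap B_2$ compact. Such a triple
defines the partial map
\[
\phi_2^{-1}\phi_1:\ \phi_1^{-1}(X)\to\phi_2^{-1}(X).
\]
Let $X'\subset C_1$ be compact. Choose $\phi\in\mathcal G_1$ that fixes $X$ and
moves $\phi_1(X')$ into $B_1$. Then choose a compactly supported isotopy of
$B_1$ whose time-one map $\psi$ satisfies
$X'':=\psi(X\cup\phi\phi_1(X'))\subset A_1$. By Step~1,
$\psi\in\mathcal G_1\cap\mathcal G_2$, and $(\psi\phi\phi_1,\psi\phi_2,X'')$ is
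again a triple. Its partial map extends the old one, and its domain contains
$X'$.

In the same way the range can be enlarged to contain any compact subset of
$C_2$. Start with $(\mathrm{id},\mathrm{id},\emptyset)$ and alternate these two
steps along exhaustions of $C_1$ and $C_2$. The union of the partial maps is an
orientation preserving diffeomorphism $h:C_1\to C_2$.

\emph{Step 3. Peripheral loops.}
Let $c$ be a peripheral loop in $C_1$. We may assume $d_1<\e$ on $c$. Take a
homotopy in $C_1$ from $c$ to a loop in $A_1$. The function $\beta$ that equals
$d_1$ on $B_1$ and $\e$ elsewhere is continuous. Pulled back to the annulus, it
equals $\e$ on one boundary circle and exceeds $2\e$ on the other. A regular
level set of a smooth approximation contains a circle separating the two
boundary circles. Taking the level slightly above $\e$, we find that $c$ is
homotopic to a loop $c'$ on which $\e<\beta<r-\e$.

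So $c'$ lies in $B_1\subset C_2$, and $d_2<r$ on $c'$. By
Lemma~\ref{lem:peripheral}, $c'$ is peripheral for $M_2$. For some triple we
have $hc'=\phi_2^{-1}\phi_1c'$ with $\phi_1c'\subset B_1$. The loops $\phi_1c'$
and $c'$ are homotopic in $C_1$, hence in $B_1$, hence in $C_2$. Thus $hc$ is
homotopic to $c'$ in $C_2$ and is peripheral. The same argument applies to
$h^{-1}$.

Finally, if both complements are nonempty and connected, then either they equal
$C_1$ and $C_2$, or both are cells.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For $n=3$ let $M_1$ be a closed flat unit disc. Let $M_2$ be obtained by
removing the concentric open disc of radius $\e$. Replacing a chord of the hole
by the shorter circular arc shows that $\delta(M_2)\le\pi/2$. The Hausdorff
distance is $\e$, and the complements have fundamental groups $0$ and $\Z$.

For $n\ge4$ let $Q\subset\R^3\times\{0\}\subset\R^4$ be a solid cone whose
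boundary sphere $\Sigma$ has distortion $D_n<\pi/2$ \cite[Theorem~1]{BSZ}. The
sets $M_1:=\e Q\times\R^{n-4}$ and $M_2:=\e\Sigma\times\R^{n-4}$ have distortion
at most $D_n$ and Hausdorff distance $O(\e)$. The first complement is simply
connected. By Alexander duality, the second is connected with $H_1\cong\Z$.
\end{proof}

\section{Essential secants of knots with bounded local distortion}
\label{sec:secants}

For the rest of the paper $D:=7.2$, and $M=K$ is a knot with $\delta(K,r)\le D$
and $\diam K\ge2r$. Nearby points of $K$ are joined by short arcs, so $K$ is
rectifiable. Let $\g:\R\to K$ be an arclength parametrization, with period
$L\ge4r$. Since $K$ has finite length, almost every segment misses $K$. In
particular, $K$ does not disconnect any connected open set. Put
$Y_t:=U_t\setminus K$.

Fix $0<10\e<\rho\le r/6$. A path in $Y_\rho$ with endpoints in $Y_\e$ is
\emph{trivial} if it is homotopic in $Y_\rho$, with fixed endpoints, to a path
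in $Y_\e$. If two of three such paths $\alpha$, $\beta$, $\alpha\beta$ are
trivial, then so is the third.

A pair $p,q\in K$ with $|p-q|\le\rho$ is \emph{essential} if the segment $[p,q]$
is a limit of nontrivial segments in $Y_\rho$, and \emph{inessential} otherwise.
Essential pairs form a closed set, and they satisfy $|p-q|\ge\e$. The next lemma
is an analogue of \cite[Theorem~7.1]{DDS}.

\begin{lemma}[Splitting]\label{lem:split}
If an essential pair $(p,q)$ is a limit of inessential pairs, then the open
segment from $p$ to $q$ contains a point $z\in K$ such that $(p,z)$ and $(z,q)$
are essential.
\end{lemma}

\begin{proof}
There are nontrivial segments $\alpha_j$ and trivial segments $\beta_j$
converging to $[p,q]$. Subdivide $[p,q]$ at the endpoints of the finitely many
components of $[p,q]\setminus K$ of length at least $\e$. Subdivide $\alpha_j$
and $\beta_j$ in the same proportions.

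For large $j$, a piece of $\alpha_j$ is trivial if and only if the corresponding
piece of $\beta_j$ is. For the long components, this follows by removing a
length $\e/3$ at both ends and using the linear homotopy. All other pieces lie
in $Y_\e$.

So $\beta_j$ has a first nontrivial piece, whose position is constant along a
subsequence. The part of $\beta_j$ up to the end of this piece is nontrivial.
Since $\beta_j$ is trivial, the remaining part is nonempty and nontrivial as
well. The corresponding subdivision point of $[p,q]$ is the required $z$.
\end{proof}

\begin{proposition}[No short essential secants]\label{prop:secant}
No pair with $|p-q|\le\rho/5$ is essential.
\end{proposition}

\begin{proof}
For $I=[a,b]\subset\R$ write $|I|:=b-a$ and $c(I):=|\g(a)-\g(b)|$. The quantity
$|I|+c(I)$ is monotone under inclusion. Call $I$ essential if $|I|\le L/3$ and
$(\g(a),\g(b))$ is an essential pair. Let $\mathcal I$ be the family of all
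compact intervals that \emph{contain} an essential interval.

Suppose that the proposition fails. By compactness, the function
\[
\max\Big\{\frac{|I|+c(I)}{D+1},\ \frac{c(I)}2\Big\}
\]
attains a positive minimum on $\mathcal I$, at some $I_0=[a_0,b_0]$. This
minimum is at most $\rho/5$. Rescale so that it equals $1$. Then $\rho\ge5$,
$r\ge30$, and $L\ge120$.

\emph{Step 1. Consequences of minimality.}
Every interval with $|I|\le60$ satisfies $|I|\le Dc(I)$. Hence
\begin{equation}\label{eq:I0}
|I_0|+c(I_0)\le8.2,\qquad c(I_0)\le2,\qquad |I_0|\le7.2 ,
\end{equation}
and every $I\in\mathcal I$ with $|I|\le60$ satisfies
\begin{equation}\label{eq:phi}
c(I)\ge\varphi(|I|),\qquad
\varphi(u):=\begin{cases}2,&0\le u\le6.2,\\ 8.2-u,&6.2\le u\le7.2,\\
u/7.2,&u\ge7.2 .\end{cases}
\end{equation}
Since $\varphi(u)\ge1+|u-D|/D$, we have
\begin{equation}\label{eq:sum}
\varphi(v)+\varphi(v+u)\ge2+u/D\qquad\text{for } u,v\ge0 .
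\end{equation}
Let $J=[v_1,v_2]$ with $|J|\le8.2$. Suppose that $[v_2,x]\in\mathcal I$ and
$x-v_1\le60$. Then \eqref{eq:phi} applies to $[v,x]$ for every $v\in J$. So the
radial projection of $\g|_J$ to the unit sphere about $\g(x)$ has length
\begin{equation}\label{eq:theta}
\Theta(J,x)\le\int_J\frac{dv}{\varphi(x-v)}\le A(|J|),\qquad
A(\ell):=8.2\log\Big(1+\frac\ell{8.2}\Big).
\end{equation}
The second inequality holds because $\{\varphi<1+w\}$ has measure $8.2\,w$ for
$0\le w\le1$.

Call an essential interval $[a,b]$ \emph{borderline} if its chord is shorter
than $5$ and it is a limit of intervals that are not essential. In that case
Lemma~\ref{lem:split} gives a \emph{splitting parameter} $x$: the point $\g(x)$
lies on the open chord, and the two intervals from $x$ to $a$ and from $x$ to
$b$ are essential. All three arcs involved are shorter than $5D=36<L/3$, so one
lift $x\in\R$ serves for both intervals.

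\emph{Step 2. Essential intervals are longer than $3.6$.}
Every essential interval contains one that is minimal under inclusion. Let
$[a,b]$ be minimal, with chord shorter than $5$. It is borderline, and by
minimality its splitting parameter $x$ lies outside $[a,b]$. Reversing the
orientation if necessary, assume $x>b$. Then
$\pi\le\Theta([a,b],x)$. Since $A(3.6)<3$, inequality \eqref{eq:theta} shows
that $b-a>3.6$.

From now on let $[a,b]$ be a minimal essential interval in $I_0$, with splitting
parameter $x>b$. Here we use that $\conv\g(I_0)$ has diameter at most $4.1$, by
\eqref{eq:I0}. This convex hull contains $\g(x)$. Moreover,
$x>a+7.2\ge b_0$.

\emph{Step 3. $[b_0,x]\notin\mathcal I$.}
Suppose the contrary, and put $\ell_0:=|I_0|\in(3.6,7.2]$. Let $\omega$ be the
angle between $\g(a_0)$ and $\g(b_0)$ at $\g(x)$. The law of cosines,
\eqref{eq:phi}, and \eqref{eq:sum} give
$c(I_0)\ge(2+\ell_0/D)\sin\frac\omega2$. Close the radial projection of
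$\g|_{I_0}$ by a great circle arc. The resulting curve has length at most
\[
A(\ell_0)+2\arcsin\frac{\min\{2,\ 8.2-\ell_0\}}{2+\ell_0/7.2}.
\]
On $[3.6,6.2]$ the derivatives of the two terms are at least $0.56$ and $-0.15$.
On $[6.2,7.2]$ they are at most $0.57$ and $-2/3$. So the maximum is attained at
$\ell_0=6.2$, where it is less than $4.62+1.55<2\pi$. Hence the projection lies
in an open hemisphere. This contradicts $\g(x)\in\conv\g(I_0)$.

\emph{Step 4. A point of the arc is far from $\g(x)$.}
Let $y\in[b,b_0]$ be maximal such that $[y,x]$ is essential. By Step~3, $y<b_0$,
so $[y,x]$ is borderline. Let $z$ be its splitting parameter. If $y<z<x$, then
$z>b+3.6>b_0$ by Step~2. In that case $[b_0,x]$ contains the essential interval
$[z,x]$, contrary to Step~3. So $z\notin[y,x]$. Put $u:=x-y$ and $\ell:=y-a$.
From \eqref{eq:phi} and \eqref{eq:sum} we obtain
\begin{equation}\label{eq:radii}
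R_y:=|\g(y)-\g(x)|\ge2+\frac uD,\qquad
R_a:=|\g(a)-\g(x)|\ge\frac{u+\ell}D .
\end{equation}

\emph{Step 5. The final estimate.}
Let $\tau$ be the angle between $\g(b)$ and $\g(y)$ at $\g(x)$. The angle
between $\g(a)$ and $\g(y)$ is then $\pi-\tau$. By \eqref{eq:theta},
\begin{equation}\label{eq:tau}
\pi+\tau\le\Theta:=\Theta([a,y],x)\le\int_u^{u+\ell}\frac{dv}{\varphi(v)}
\le A(7.2)<5.2 .
\end{equation}
In particular, $\tau<2\pi/3$. We claim that
\begin{equation}\label{eq:ell}
\ell-\tau\ge\ell_*:=4.26+\tfrac38(5-u)_+ .
\end{equation}

First let $u\ge5$. Put $\varrho:=|\g-\g(x)|$ on $[a,y]$, and let $m\ge1$ be its
minimum. If $\nu$ is the speed of the radial projection, then
$1=(\varrho^2\nu^2+\varrho'^2)^{1/2}\ge m\nu+\sqrt{1-m^2/\varrho^2}\,|\varrho'|$
almost everywhere. Integration gives
\[
\ell\ge m\Theta+\int_m^{R_y}\sqrt{1-m^2/\varrho^2}\,d\varrho
\ge m\Theta+R_y-\frac{m\pi}2\ge R_y+\frac\pi2+\tau .
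\]
Together with \eqref{eq:radii}, this proves \eqref{eq:ell}.

Now let $u\le5$. Since $u\ge R_y\ge2$, we have
$\int_u^D1/\varphi=\frac12(6.2-u)+\log2<\pi$. So $w:=u+\ell$ exceeds $D$. By
\eqref{eq:tau} and the tangent line of the logarithm at $w=9$,
\[
\tau+\tfrac u2-0.66\le D\log(w/D)\le0.8\,w-5.59 .
\]
Hence $w\ge\tau+\frac58u+6.16$, and \eqref{eq:ell} follows again.

Put $S:=R_y+R_a$. By \eqref{eq:radii} and \eqref{eq:ell},
\[
\ell_*+S\ge\tfrac{41}{36}\ell_*+2+\tfrac5{18}u\ge8.24 ,
\]
since the middle expression is smallest at $u=5$. The law of cosines gives
$c([a,y])\ge S\cos\frac\tau2$. By concavity in $\tau\in[0,2\pi/3]$,
\[
\ell+c([a,y])\ge\ell_*+\tau+S\cos\tfrac\tau2
\ge\min\Big\{\ell_*+S,\ \frac{\ell_*+S}2+\frac{\ell_*}2+\frac{2\pi}3\Big\}
\ge8.24 .
\]
As $[a,y]\subset I_0$, this contradicts \eqref{eq:I0}.
\end{proof}

\begin{corollary}[Pushing paths towards the knot]\label{cor:push}
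Every path in $Y_{\rho/10}$ with endpoints in $Y_\e$ is trivial.
\end{corollary}

\begin{proof}
In the universal cover of $Y_\rho$, call the components of the preimage of
$Y_\e$ \emph{sheets}. A path is trivial exactly when a lift begins and ends in
the same sheet.

Let $\tilde z$ lie over $z\in Y_{\rho/10}$, and let $p\in K$ be nearest to $z$.
The lift of the half-open segment $[z,p)$ starting at $\tilde z$ eventually
stays in one sheet $S(\tilde z)$. Another nearest point $q$ gives the same
sheet. Indeed, the triangle $zpq$ without $p$ and $q$ lies in
$B_{d(z)}(z)\subset Y_\rho$, and $(p,q)$ is inessential by
Proposition~\ref{prop:secant}.

Limits of nearest points are nearest points, so $S$ is locally constant. If
$z\in Y_\e$, then $\tilde z\in S(\tilde z)$. The corollary follows.
\end{proof}

\section{Tameness and stability of knot types}\label{sec:knots}

Besides the loop theorem \cite{He}, we use two classical results.

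\begin{externaltheorem}[Boyd, Wright \cite{BW}]\label{thm:B}
A knot $K$ is tame if every neighborhood $U$ of every point $p\in K$ contains a
neighborhood $V$ of $p$ with the following property: each loop in $V\setminus K$
that is null-homologous in $U\setminus K$ is null-homotopic in $U\setminus K$.
\end{externaltheorem}

\begin{externaltheorem}[Waldhausen \cite{Wa}; see {\cite[Chapter~3]{BZ}} and
\cite{Fi}]\label{thm:C}
Two oriented tame knots are ambient isotopic if some isomorphism of their groups
maps the oriented meridian and preferred longitude of the first knot to those of
the second.
\end{externaltheorem}

We begin with three simple observations.

(1) A loop in $U_t$, $t\le r$, is at uniform distance less than $9t$ from a loop
in $K$. To see this, subdivide finely and join the nearest points of consecutive
subdivision points by arcs of length less than $2Dt$. The linear homotopy
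between the two loops stays in $U_{9t}$.

(2) There is a continuous map $\psi:U_{r/11}\to\mathbb C\setminus\{0\}$ of
degree one on $K$, namely
\[
\psi(z):=\int_0^L\big(\tfrac r{11}-|z-\g(u)|\big)_+\,e^{2\pi iu/L}\,du .
\]
Indeed, the contributing parameters have mutual distances less than
$2Dr/11<L/3$ modulo $L$, so they lie in an open half circle.

(3) For almost every $u$ the derivative $\g'(u)$ exists and is nonzero. Every
sufficiently small flat disc centered at $\g(u)$ and normal to $\g'(u)$ then
meets $K$ only in its center, where $K$ crosses it. Its boundary has linking
number $\pm1$ with $K$. We call it a \emph{normal disc}.

\begin{lemma}[Thin tori]\label{lem:tori}
Every neighborhood of $K$ contains a compact domain $N$, bounded by a smooth
torus, with $K\subset\Int N$.
\end{lemma}

\begin{proof}
Let $\rho$ be small, and let $S$ be the boundary of a compact smooth
neighborhood of $K$ in $U_{\rho/10}$. By the loop theorem we can compress $S$ in
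$Y_\rho$ until all components are $\pi_1$-injective. Apart from finitely many
disjoint discs, the resulting surface lies in $S$. Compression preserves the
parity of the intersection number with a path from $K$ to infinity. So some
component $T$ bounds a compact domain $N$ with $K\subset\Int N$.

Since $T\subset U_\rho$ and $\R^3\setminus K$ is connected, $N$ lies in any
prescribed neighborhood of $K$ once $\rho$ is small. In particular, we may
assume $N\subset U_{r/11}$. By Alexander duality and the Mayer--Vietoris
sequence, $H_1(T)\to H_1(N)$ is onto and the rank of $H_1(N)$ is the genus of
$T$. By (2), this rank is at least one. We show that it is at most one.

Choose $\e<\rho/10$ with $U_{9\e}\subset\Int N$. The surface $T$ splits
$\pi_1(Y_\rho)$ as an amalgamated product $A*_CB$, where
$A=\pi_1(Y_\rho\cap N)$ and $C=\pi_1(T)$. Let $H\subset A$ be the image of
$\pi_1(Y_\e)$. The group $C$ is carried by $T\cap S\subset Y_{\rho/10}$. So by
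Corollary~\ref{cor:push}, some conjugate $C'$ of $C$ lies in $H$.

In the Bass--Serre tree, $C'$ fixes an edge and also the vertex $A$. It
therefore fixes an edge at that vertex. This means that $a^{-1}C'a\subset C$ for
some $a\in A$. Subgroups of infinite index in $C$ are free, and $C'$ is not. So
$a^{-1}C'a$ has finite index in $C$. By (1), its image in $H_1(N)$ has rank at
most one. The same is then true for the image of $C$, which is all of $H_1(N)$.
\end{proof}

\begin{proposition}[Loops near the knot]\label{prop:kernel}
Let $\rho\le r/6$, and let $\psi:U_\rho\to\mathbb C\setminus\{0\}$ be any
continuous map of degree one on $K$. For loops $\alpha$ in $Y_\rho$ put
\[
\Phi(\alpha):=\big(\lk(\alpha,K),\ \deg(\psi\circ\alpha)\big)\in\Z^2 .
\]
Then $\Phi$ maps $\pi_1(Y_t)$ onto $\Z^2$ for all $0<t\le\rho$. Every loop
$\alpha$ in $Y_{\rho/10}$ with $\Phi(\alpha)=0$ is null-homotopic in $Y_\rho$.
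\end{proposition}

\begin{proof}
Let $\alpha_1$ bound a small normal disc, and let $\alpha_2$ be a polygon that
misses $K$ and is uniformly close to $\g$. Then $\Phi(\alpha_1)$ and
$\Phi(\alpha_2)$ generate $\Z^2$, which proves the first assertion.

Take $\alpha_1,\alpha_2$ in $Y_{\rho/10}$. By Lemma~\ref{lem:tori} choose
$N\subset U_{\rho/10}$ disjoint from $\alpha,\alpha_1,\alpha_2$. By
Corollary~\ref{cor:push}, each of the three loops is freely homotopic in
$Y_\rho$ to a loop in $\Int N$. Make the homotopy transverse to $\partial N$.
Some circle in the preimage of $\partial N$ separates the boundary circles of
the annulus. So each of the three loops is homotopic in $Y_\rho$ to a loop on
$\partial N$. It follows that $\Phi$ maps $\pi_1(\partial N)\cong\Z^2$ onto
$\Z^2$, and hence injectively. Thus $\alpha$ is null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
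(i) Decrease $r$ so that $\diam K\ge2r$. Let $U$ be an open neighborhood of
$p\in K$. Choose a short subarc of $K$ in $U$, with $p$ in its interior, whose
endpoints are the centers of disjoint normal discs $\Delta_\pm\subset U$. For
small $\rho\le r/11$ the set $U_\rho$ misses $\partial\Delta_\pm$, and the two
discs cut off from $U_\rho$ an open neighborhood $O\subset U$ of the open
subarc. Let $V\subset O\cap U_{\rho/10}$ be a ball about $p$.

A loop $\alpha$ in $V\setminus K$ that is null-homologous in $U\setminus K$ has
$\Phi(\alpha)=0$. By Proposition~\ref{prop:kernel} it bounds a singular disc in
$Y_\rho$, which we make transverse to $\Delta_\pm$. Each circle in the preimage
of $\Delta_\pm$ maps to a loop that does not link $K$. Such a loop is
contractible in $\Delta_\pm\setminus K$. Insert these contractions at the
outermost circles. The rest of the disc maps into $O$, so $\alpha$ is
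null-homotopic in $U\setminus K$. By Theorem~\ref{thm:B}, $K$ is tame.

(ii) Put $t:=r/1250$. By (1) there are maps $K_2\to K_1$ and $K_1\to K_2$ that
move points by less than $9t$. Their composition moves each point of $K_1$ by an
intrinsic distance less than $18Dt$. This is less than half the length of $K_1$,
so the composition has degree one. We can therefore orient $K_2$ so that it is
homotopic to $K_1$ in $B_{9t}(K_1)$.

Let $\psi$ be the map of (2) for $K_1$, and put $\rho:=110\,t$. Since
$111\,t<r/11$, the map $\psi$ is defined on both sets $B_\rho(K_i)$, and it has
degree one on both knots. Let $\Phi_i$ be the corresponding homomorphism for
$K_i$. Put
\[
N:=B_{10t}(K_1)\subset B_{\rho/10}(K_1)\cap B_{\rho/10}(K_2),\qquad
O:=\{\dist(\cdot,K_1)>9t\}.
\]
Then $\R^3\setminus K_i=O\cup(N\setminus K_i)$, and $\Phi_1=\Phi_2$ on loops in
$O\cap N$. Realize $\Phi_i$ by a map $\phi_i$ from $N\setminus K_i$ to the torus
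$\mathbb T^2$. The restrictions of $\phi_1$ and $\phi_2$ to $O\cap N$ are
homotopic.

Let $X_i$ be obtained by attaching the mapping cylinder of $\phi_i$ to
$\R^3\setminus K_i$. By Proposition~\ref{prop:kernel}, $\phi_i$ is onto on
fundamental groups, and its kernel dies in $\R^3\setminus K_i$. So van Kampen's
theorem gives $\pi_1(X_i)\cong\pi_1(\R^3\setminus K_i)$. The knot $K_i$ is tame
by (i). Under this isomorphism its meridian and preferred longitude correspond
to the standard generators of $\pi_1(\mathbb T^2)$.

On the other hand, $X_i$ is homotopy equivalent, relative to $\mathbb T^2$, to
the double mapping cylinder of
\[
O\longleftarrow O\cap N\stackrel{\phi_i}{\longrightarrow}\mathbb T^2 .
\]
Hence $X_1\simeq X_2$ relative to $\mathbb T^2$, and Theorem~\ref{thm:C}
applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:knots}]
Since $\delta_*<7.16$, both knots are tame by Theorem~\ref{thm:knots}(i). If
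both have diameter at least $r$, apply Theorem~\ref{thm:knots}(ii) at scale
$r/2$. Otherwise both have diameter less than $2r$. Then
$\delta(K_i)=\delta(K_i,r)<\delta_*$, so both knots are trivial.

Conversely, let $D'>\delta_*$. A round circle and some nontrivial tame knot both
have distortion less than $D'$. Small copies of the two are arbitrarily
Hausdorff-close, while $r$ stays fixed.
\end{proof}

\end{document}
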